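\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Zp}{\operatorname{Z}_+}
\newcommand{\tp}{\operatorname{TP}}
\newcommand{\PP}{\mathfrak{C}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\trans}{^{\top}}
\newcommand{\mtx}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\title{The Exact Sparsity Trade-off Between a Positive Definite Matrix and Its Inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their work on the inverse symplectic eigenvalue problem of a graph, Gupta, Hogben, Shader, and Wong proved that an irreducible $n\times n$ positive definite matrix and its inverse have at least $8n-8$ nonzero entries between them. We determine, for every $n$ and every upper bound on the number of nonzero entries of the matrix, the least possible number of nonzero entries of the inverse. The answer is given by a sequence of linear inequalities, the first of which is the bound $8n-8$, and we characterize equality in each of them. The main tools are an inequality between the number of edges in the graph of a matrix and the positive semidefinite zero forcing number of the graph of its inverse, and a Tur\'an-type theorem for that parameter. As an application, for $p\ge3$ the triangular path is the only connected coupled graph with $2p$ vertices and fewer than $3p-1$ edges that allows a symplectic positive definite matrix.
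\end{abstract}

\noindent{\bf Keywords} positive definite matrices, sparse inverses, symplectic matrices, positive semidefinite zero forcing, forts, graphs.

\noindent{\bf AMS subject classification} 15A09, 15B48, 15B57, 05C35, 05C50.

\section{Introduction}\label{s:intro}

\subsection{Motivation}

The inverse symplectic eigenvalue problem of a graph, introduced in \cite{GHSW}, asks how the zero pattern of a $2p\times2p$ real positive definite matrix restricts its $p$ symplectic eigenvalues. These eigenvalues are all equal exactly when a positive multiple of the matrix is symplectic, and then the matrix and its inverse have isomorphic graphs. One is thus led to ask how sparse a positive definite matrix and its inverse can be simultaneously. Write $\#(M)$ for the number of nonzero entries of $M$.

\begin{thm}\label{t:GHSW}{\rm\cite[Theorem 2.6 and Corollary 2.7]{GHSW}}
An irreducible $n\times n$ real positive definite matrix $M$ satisfies $\#(M)+\#(M^{-1})\ge8n-8$. Consequently, a connected graph of order $2p$ that allows a symplectic positive definite matrix has at least $3p-2$ edges.
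\end{thm}

Both bounds are attained. However, the first one describes the situation only when $\#(M)$ and $\#(M^{-1})$ are both close to $4n$. For example, when $M$ is tridiagonal it guarantees $5n-6$ nonzero entries in $M^{-1}$, whereas all $n^2$ entries are nonzero. This paper finds the exact trade-off over the whole range, together with the extremal patterns.

\subsection{Summary of contributions}

Let $M$ be an irreducible positive definite matrix, real or complex Hermitian, of order $n\ge2$. Let $G$ and $H$ be the graphs of $M$ and $M^{-1}$, and let $e(\cdot)$ count edges. We obtain the following.
\begin{itemize}
\item[$\circ$] For every integer $r\ge1$,
\begin{equation}\label{eq:main}
e(H)+\binom{r+1}{2}\bigl(e(G)-n+2\bigr)\ \ge\ (r+1)(n-1)
\end{equation}
(Theorem \ref{t:main}). The case $r=1$ is Theorem \ref{t:GHSW}. Together the inequalities imply
\[
\bigl(\#(M)-3n+4\bigr)\bigl(\#(M^{-1})-2n+1\bigr)\ge2(n-1)^2 .
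\]
\item[$\circ$] The list is complete. Upper bounds on $e(G)$ and $e(H)$ can be met simultaneously if and only if they are consistent with connectivity, with \eqref{eq:main}, and with the inequalities obtained by exchanging $G$ and $H$ (Theorem \ref{t:region}).
\item[$\circ$] A characterization of equality in \eqref{eq:main} for every $r$ (Theorem \ref{t:equality}), and in particular of equality in the bound $8n-8$ (Corollary \ref{c:8n}).
\item[$\circ$] The inequality $e(G)+\Zp(H)\ge2n-2$, where $\Zp$ is the positive semidefinite zero forcing number (Theorem \ref{t:forcing}), and a sharp lower bound on the number of edges of a connected graph with given order and given $\Zp$ (Theorem \ref{t:turan}).
\item[$\circ$] A classification of the connected coupled graphs that attain the bound $3p-2$ in Theorem \ref{t:GHSW}. For all others the bound improves to $3p-1$, which is sharp for $p\ge3$ (Section \ref{s:symp}).
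\end{itemize}

\subsection{Earlier work}

Theorem \ref{t:GHSW} is the closest earlier result. Its proof is an induction that eliminates a vertex of degree at most two, and it is not used in our proof of \eqref{eq:main}. The construction in Section \ref{ss:construct} generalizes the triangular paths of \cite{GHSW}.

Related questions have been studied for orthogonal matrices. Beasley, Brualdi, and Shader \cite{BBS} showed that a fully indecomposable orthogonal matrix has at least $4n-4$ nonzero entries and found the extremal patterns. Cheon and Shader \cite{CS} treated rectangular matrices with orthogonal rows, and Barrett et al.\ \cite{BFF} treated the symmetric case. In statistics, simultaneous zeros in a covariance matrix and its inverse define the double Markovian models of Boege, Kahle, Kretschmer, and R\"ottger \cite{BKKR}, whose results imply that the common edges of $G$ and $H$ form a connected spanning subgraph.

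Several of our tools are known. Positive semidefinite zero forcing comes from \cite{BBF} and its forts from \cite{SMH}. Lemma \ref{l:support} adapts the usual null vector argument for zero forcing \cite{AIM}. The vertex replacement in Section \ref{s:turan} is Zykov's symmetrization \cite{Zykov}. The greedy procedure for regular graphs is the one behind the degree bound for standard zero forcing \cite{ACDP,CP}, whose extremal graphs were found in \cite{GPRS,LWT}. We prove the forms of these tools that we need.

\subsection{Notation and terminology}

Graphs are finite and simple. We write $G[X]$ for an induced subgraph, $N_G[v]$ for a closed neighborhood, and $\kappa(G)$ for the number of components. Define
\[
\phi(G)=e(G)-|V(G)|+2\kappa(G),
\]
with $\phi=0$ for the graph with no vertices. This quantity is additive over components. If $G$ is connected of order $n$, then $\phi(G)=e(G)-n+2$, which is one more than the number of edges outside a spanning tree.

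Until Section \ref{s:symp}, positive definite matrices may be real symmetric or complex Hermitian. The graph $\G(M)$ of $M=[m_{ij}]$ has the index set $V$ of $M$ as its vertex set, with distinct $i,j$ adjacent when $m_{ij}\ne0$. For positive definite $M$ of order $n$ we have $\#(M)=n+2e(\G(M))$. Irreducibility of $M$, connectivity of $\G(M)$, and connectivity of $\G(M^{-1})$ are equivalent. Submatrices are written $M[X,Y]$ and $M[X]=M[X,X]$. If $Q=M^{-1}$ and $Y=V\setminus X$, the Schur complement formula states that
\begin{equation}\label{eq:schur}
M[X]^{-1}=Q[X]-Q[X,Y]\,Q[Y]^{-1}Q[Y,X].
\end{equation}

For positive integers $m$ and $c$, write $m=m_1+\dots+m_c$ with nonnegative integers $m_i$ that differ by at most one, and put
\[
f(m,c)=\sum_{i=1}^c\binom{m_i+1}{2}.
\]
For nonnegative integers $k$ and $r$,
\begin{equation}\label{eq:binom}
\binom{k+1}{2}+\binom{r+1}{2}-(r+1)k=\frac{(k-r)(k-r-1)}{2}\ge0,
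\end{equation}
with equality exactly when $k\in\{r,r+1\}$. Summing over $k=m_1,\dots,m_c$ gives
\begin{equation}\label{eq:fmax}
f(m,c)=\max_{r\ge0}\left\{(r+1)m-\binom{r+1}{2}c\right\},
\end{equation}
where the maximum is attained at $r=\lfloor m/c\rfloor$.

\section{Forts and the graph of the inverse}\label{s:forts}

In this section we show that if the graph of $M^{-1}$ has small positive semidefinite zero forcing number, then the graph of $M$ has many cycles.

Suppose each vertex of a graph $H$ is blue or white. Under the \emph{positive semidefinite color change rule}, a blue vertex that has exactly one neighbor in some component of the white subgraph may \emph{force} that neighbor to become blue. A set of initially blue vertices from which every vertex can be made blue is a \emph{PSD forcing set}, and $\Zp(H)$ is the least size of such a set. We put $s(H)=|V(H)|-\Zp(H)$. This is the ordered set number of $H$ \cite[Section 3]{BBF}.

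\begin{defn}
A \emph{connected fort} of a graph $H$ is a nonempty set $X\subseteq V(H)$ such that $H[X]$ is connected and no vertex outside $X$ has exactly one neighbor in $X$. A set of vertices is \emph{closed} if it is a (possibly empty) union of connected forts, and \emph{fort-free} if it contains no connected fort.
\end{defn}

\begin{lem}\label{l:free}{\rm(cf.\ \cite{SMH})}
A set $W$ is fort-free in $H$ if and only if $V(H)\setminus W$ is a PSD forcing set. Hence $s(H)$ is the largest size of a fort-free set.
\end{lem}

\begin{proof}
Suppose $V(H)\setminus W$ is a PSD forcing set, and let $X\subseteq W$ be nonempty with $H[X]$ connected. Just before the first vertex of $X$ is forced, $X$ lies in one white component. The vertex performing that force therefore has exactly one neighbor in $X$.

Conversely, suppose $W$ is fort-free, and let $X$ be the vertex set of a white component at any stage of the process. Some $u\notin X$ has exactly one neighbor in $X$. This vertex $u$ is blue, so it can perform a force.
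\end{proof}

\begin{lem}\label{l:support}
Let $M$ be positive definite, $G=\G(M)$, and $H=\G(M^{-1})$. For every vertex $u$, the set $N_H[u]$ is a connected fort of $G$.
\end{lem}

\begin{proof}
Column $u$ of $M^{-1}$ is a vector $x$ with support $X=N_H[u]$, and $(Mx)_w=0$ for every $w\ne u$. If $w\notin X$ had exactly one $G$-neighbor $j$ in $X$, then $(Mx)_w=m_{wj}x_j\ne0$, a contradiction. If $K$ were the vertex set of a component of $G[X]$ not containing $u$, then $M[K]x[K]=0$, which is impossible because $M[K]$ is invertible.
\end{proof}

\begin{lem}\label{l:grow}
If $U$ is closed in a graph $G$ and $U\subsetneq U'\subseteq V(G)$, then $\phi(G[U'])\ge\phi(G[U])+1$.
\end{lem}

\begin{proof}
A component of $G[U']$ whose vertices all lie in $U$ is a component of $G[U]$. Let $J$ be any other component of $G[U']$; there is at least one. Let $K_1,\dots,K_t$, with $t\ge0$, be the components of $G[U]$ inside $J$. It suffices to show that $\phi(J)\ge1+\sum_j\phi(K_j)$.

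Choose a spanning tree $T$ of $J$ that contains a spanning tree of each $K_j$. For each $j$, some edge of $T$ joins a vertex $y$ of $K_j$ to a vertex $w\notin U$. The vertex $y$ lies in a connected fort contained in $U$, and this fort lies in $K_j$. So $w$ has a second neighbor $y'$ in $K_j$. The edge $wy'$ is not in $T$, since it would complete a cycle. The $t$ edges obtained in this way are distinct, because the $j$th has one end in $K_j$ and the other outside $U$. In addition, $K_j$ itself has $\phi(K_j)-1$ edges outside $T$. Thus $J$ has at least $\sum_j\phi(K_j)$ edges outside $T$, as required.
\end{proof}

\begin{thm}\label{t:forcing}
Let $M$ be an $n\times n$ positive definite matrix, $G=\G(M)$, and $H=\G(M^{-1})$. Then $\phi(G)\ge s(H)$. In particular, if $M$ is irreducible, then
\[
e(G)+\Zp(H)\ge2n-2 .
\]
\end{thm}

\begin{proof}
We prove the following statement for all positive definite matrices, by induction on $|W|$: if $U$ is closed in $G$, $W$ is fort-free in $H$, and $U\cap W=\emptyset$, then
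\begin{equation}\label{eq:claim}
\phi(G)\ge\phi(G[U])+|W|.
\end{equation}
The theorem is the case where $U=\emptyset$ and $W$ is as large as possible. For $W=\emptyset$, \eqref{eq:claim} is trivial if $U=V(G)$ and follows from Lemma \ref{l:grow} otherwise. Assume $W\ne\emptyset$.

\medskip\noindent{\bf Case 1.} $H[W]$ is connected.

Since $W$ is not a connected fort of $H$, some $u\notin W$ has exactly one $H$-neighbor $w$ in $W$. Let $U'=U\cup N_H[u]$. This set is closed in $G$ by Lemma \ref{l:support}, and $U'\cap W=\{w\}$. The induction hypothesis for $U'$ and $W\setminus\{w\}$, followed by Lemma \ref{l:grow}, gives
\[
\phi(G)\ge\phi(G[U'])+|W|-1\ge\phi(G[U])+|W|.
\]

\noindent{\bf Case 2.} $H[W]$ is disconnected.

Partition $W$ into nonempty sets $W_1$ and $W_2$ with no edge of $H$ between them. Let $U'=U\cup\bigcup_{w\in W_1}N_H[w]$. Then $U'$ is closed in $G$ and disjoint from $W_2$, so by induction
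\begin{equation}\label{eq:outer}
\phi(G)\ge\phi(G[U'])+|W_2|.
\end{equation}
Now consider the positive definite matrix $M[U']$. Its graph is $G[U']$, in which $U$ is still closed. Let $H'=\G(M[U']^{-1})$. For $w\in W_1$, column $w$ of $M^{-1}$ is supported in $U'$, so its restriction to $U'$ is column $w$ of $M[U']^{-1}$. Hence every vertex of $W_1$ has the same neighbors in $H'$ as in $H$. Whether a set is fort-free depends only on the edges incident with it, so $W_1$ is fort-free in $H'$. The induction hypothesis for $M[U']$ gives $\phi(G[U'])\ge\phi(G[U])+|W_1|$. Together with \eqref{eq:outer}, this proves \eqref{eq:claim}.
\end{proof}

\section{A Tur\'an-type theorem for positive semidefinite zero forcing}\label{s:turan}

In this section we show that a connected graph $H$ with small $s(H)$ has many edges. For an integer $r\ge1$ and a connected graph $H$ of order $n\ge2$, define
\[
\Delta_r(H)=e(H)+\binom{r+1}{2}s(H)-(r+1)(n-1).
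\]
We first record how $s$ behaves under some graph operations. For parts (c) and (d) of the next lemma see \cite{Ekstrand}; the exchange in the proof of (c) is the single-vertex migration of \cite[Lemma 2.2]{HHL}.

\begin{lem}\label{l:ops}
Let $v$ be a vertex of a graph $H$.
\begin{enumerate}[$(a)$]
\item A fort-free set of an induced subgraph of $H$ is fort-free in $H$. In particular, $s(H-v)\le s(H)$.
\item If $v$ is not isolated and $H^+$ is obtained by adding a vertex $v'$ whose set of neighbors is $N_H[v]$, then $s(H^+)\le s(H)$.
\item Some largest fort-free set of $H$ does not contain $v$.
\item If $H=H_1\cup H_2$ and $V(H_1)\cap V(H_2)=\{v\}$, then $s(H)\ge s(H_1)+s(H_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from the definition.

(b): Let $W$ be fort-free in $H^+$. Since $\{v,v'\}$ is a connected fort, we may assume by symmetry that $v'\notin W$. We show that $W$ is fort-free in $H$. Let $X\subseteq W$ be nonempty and induce a connected subgraph. Some vertex $u$ of $H^+$ outside $X$ has exactly one neighbor in $X$, and we need such a vertex in $H$. Suppose $u=v'$. If $v\notin X$, then $v$ is such a vertex. If $v\in X$, then $v$ has no neighbor in $X$, so $X=\{v\}$, and any neighbor of $v$ in $H$ is such a vertex.

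(c): Suppose that no minimum PSD forcing set contains $v$. Choose one, $B$, for which the vertex set $X$ of the component of $H-B$ containing $v$ is as small as possible. Some $u\in B$ has exactly one neighbor $w$ in $X$. Put $B'=(B\setminus\{u\})\cup\{w\}$. Then $X\setminus\{w\}$ is a union of components of $H-B'$, and the neighbors of $w$ outside $B'$ lie in $(X\setminus\{w\})\cup\{u\}$. Starting from $B'$, the vertex $w$ can therefore force $u$, after which all of $B$ is blue. So $B'$ is a minimum PSD forcing set. Either $v=w\in B'$, or the component of $H-B'$ containing $v$ lies in $X\setminus\{w\}$. Both are contradictions.

(d): By (c), choose a largest fort-free set $W_i$ of $H_i$ with $v\notin W_i$. No edge joins $W_1$ to $W_2$, so $W_1\cup W_2$ is fort-free in $H$ by (a).
\end{proof}

\begin{lem}\label{l:regular}
If $H$ is a connected regular graph of order $n\ge2$ and $r\ge1$, then $\Delta_r(H)\ge0$. If $\Delta_r(H)=0$, then $H$ is $K_{r+1}$ or $K_{r+2}$, or $r=1$ and $H$ is a cycle.
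\end{lem}

\begin{proof}
Let $d$ be the degree of $H$. Choose any vertex $v_1$, and put $U_0=\{v_1\}$ and $U_1=N_H[v_1]$. While $U_{i-1}\ne V(H)$, choose any $v_i\in U_{i-1}$ having a neighbor outside $U_{i-1}$, and put $U_i=U_{i-1}\cup N_H[v_i]$. Call the resulting sequence $v_1,\dots,v_t$ a \emph{sweep}, and let $m_i=|U_i\setminus U_{i-1}|$. Then $\sum_im_i=n-1$ and $m_1=d$. For $i\ge2$ we have $1\le m_i\le d-1$, because $v_i$ has a neighbor in $U_{i-1}$.

Choose $w_i\in U_i\setminus U_{i-1}$ for each $i$. If $X$ is a nonempty subset of $\{w_1,\dots,w_t\}$ and $i$ is the least index with $w_i\in X$, then $v_i\notin X$ and $w_i$ is the only neighbor of $v_i$ in $X$. Hence $s(H)\ge t$. If $U_t\setminus U_{t-1}$ contains nonadjacent vertices $w_t$ and $w_t'$, then $\{w_1,\dots,w_t,w_t'\}$ is also fort-free. Indeed, the same argument applies to a connected subset, which either contains some $w_i$ with $i<t$ or is a single vertex. In that case $s(H)\ge t+1$.

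Since $e(H)=\frac{dn}{2}=\binom{d+1}{2}+\frac d2\sum_{i\ge2}m_i$, identity \eqref{eq:binom} gives
\begin{equation}\label{eq:three}
\Delta_r(H)=\binom{r+1}{2}\bigl(s(H)-t\bigr)+\sum_{i=2}^t\frac{m_i(d-1-m_i)}{2}+\sum_{i=1}^t\frac{(m_i-r)(m_i-r-1)}{2}.
\end{equation}
Every term is nonnegative, so $\Delta_r(H)\ge0$.

Suppose $\Delta_r(H)=0$. Then all terms in \eqref{eq:three} vanish for every sweep. In particular $d\in\{r,r+1\}$, which settles the case where $H$ is complete. Assume $H$ is not complete. Then every sweep has $t=s(H)\ge2$ and $m_i=d-1\in\{r,r+1\}$ for $i\ge2$. So $d=r+1$, and if $d=2$ then $r=1$ and $H$ is a cycle.

It remains to exclude $d\ge3$. Fix a sweep and let $R=U_t\setminus U_{t-1}$. This set has $d-1$ vertices, and it is a clique because $s(H)=t$. Any vertex of $U_{t-1}$ with a neighbor in $R$ could have been chosen as $v_t$, so it is adjacent to all of $R$. By regularity there are exactly two such vertices, $u$ and $u'$. Start a new sweep at a vertex of $R$. Then $U_1=R\cup\{u,u'\}$, and $v_2$ is $u$ or $u'$. As $v_2$ has $d-1$ neighbors in $R$, this sweep has $m_2\le1<d-1$, a contradiction.
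\end{proof}

\begin{thm}\label{t:turan}
Let $H$ be a connected graph of order $n\ge2$. Then $\Delta_r(H)\ge0$ for every $r\ge1$; equivalently,
\[
e(H)\ge f\bigl(n-1,\,n-\Zp(H)\bigr).
\]
If $H$ has no cut vertex and $\Delta_r(H)=0$, then $H$ is $K_{r+1}$ or $K_{r+2}$, or $r=1$ and $H$ is a cycle.
\end{thm}

\begin{proof}
Fix $r$. Call a connected graph \emph{optimal} if it minimizes $\Delta_r$ among connected graphs of its order. We claim that an optimal graph $H$ with no cut vertex is regular. If not, then $n\ge3$ and there are adjacent vertices $u,v$ with $\deg u>\deg v$. The graph $H-u$ is connected. Form $H'$ from $H-u$ by adding a vertex whose set of neighbors is $N_{H-u}[v]$. Then $H'$ is connected of order $n$,
\[
e(H')=e(H)-\deg_Hu+\deg_Hv<e(H),
\]
and $s(H')\le s(H-u)\le s(H)$ by Lemma \ref{l:ops}(a),(b). So $\Delta_r(H')<\Delta_r(H)$, and this contradiction proves the claim.

We now prove $\Delta_r\ge0$ by induction on $n$. It is enough to consider an optimal $H$. If $H$ has no cut vertex, which includes the case $n=2$, then $H$ is regular and Lemma \ref{l:regular} applies. Otherwise $H$ is the union of smaller connected graphs $H_1,H_2$ with one common vertex, and Lemma \ref{l:ops}(d) gives $\Delta_r(H)\ge\Delta_r(H_1)+\Delta_r(H_2)\ge0$.

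The formulation with $f$ follows from \eqref{eq:fmax}, where the term for $r=0$ is just the bound $e(H)\ge n-1$. Finally, a graph with $\Delta_r(H)=0$ is optimal, so the last statement follows from the claim and Lemma \ref{l:regular}.
\end{proof}

\begin{rem}
The bound is sharp for each value $c=n-\Zp(H)$ with $1\le c\le n-1$. Let $m_1,\dots,m_c$ be as in the definition of $f(n-1,c)$, and form a chain of cliques of orders $m_i+1$ in which consecutive cliques share one vertex. This graph has $f(n-1,c)$ edges. A fort-free set cannot contain a whole clique of the chain, but we need only the simpler fact that $s\le c$, which holds because the graph is that of a sum of $c$ rank one positive semidefinite matrices and $s$ is a lower bound for the rank of such a matrix \cite[Section 3]{BBF}. Theorem \ref{t:turan} then gives $s=c$, since $f(n-1,c)$ is strictly decreasing in $c$ for $1\le c\le n-1$.
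\end{rem}

\section{Sparsity of inverse pairs}\label{s:pairs}

In this section we combine Theorems \ref{t:forcing} and \ref{t:turan} to prove \eqref{eq:main}. We then show that the resulting bounds are exact and determine when they are attained.

\subsection{The lower bound}

For an irreducible positive definite matrix $M$ of order $n\ge2$ with $G=\G(M)$ and $H=\G(M^{-1})$, define
\[
D_r(M)=e(H)+\binom{r+1}{2}\phi(G)-(r+1)(n-1).
\]

\begin{thm}\label{t:main}
Let $M$ be an irreducible positive definite matrix of order $n\ge2$, $G=\G(M)$, and $H=\G(M^{-1})$. Then \eqref{eq:main} holds for every integer $r\ge1$. Equivalently,
\[
e(H)\ge f\bigl(n-1,\,e(G)-n+2\bigr).
\]
\end{thm}

\begin{proof}
Inequality \eqref{eq:main} states that $D_r(M)\ge0$. We have
\begin{equation}\label{eq:split}
D_r(M)=\Delta_r(H)+\binom{r+1}{2}\bigl(\phi(G)-s(H)\bigr),
\end{equation}
and both terms are nonnegative by Theorems \ref{t:turan} and \ref{t:forcing}. The second formulation follows from \eqref{eq:fmax}.
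\end{proof}

In terms of nonzero entries, the cases $r=1$ and $r=2$ are
\[
\#(M)+\#(M^{-1})\ge8n-8\qquad\text{and}\qquad 3\,\#(M)+\#(M^{-1})\ge16n-18 .
\]

\begin{cor}
Every irreducible positive definite matrix $M$ of order $n\ge2$ satisfies
\[
\bigl(\#(M)-3n+4\bigr)\bigl(\#(M^{-1})-2n+1\bigr)\ge2(n-1)^2 .
\]
\end{cor}

\begin{proof}
The Cauchy--Schwarz inequality gives $2f(m,c)\ge m^2/c+m$. Hence $\phi(G)\,(2e(H)-n+1)\ge(n-1)^2$. Substitute $2\phi(G)=\#(M)-3n+4$ and $2e(H)=\#(M^{-1})-n$.
\end{proof}

\subsection{Construction of sparse inverse pairs}\label{ss:construct}

\begin{defn}
A \emph{marked tree} $(T,S)$ consists of a tree $T$ of order $n\ge2$ and a (possibly empty) independent set $S$ of vertices of degree two. A \emph{segment} is the subtree induced by a component of $T-S$ together with the vertices of $S$ adjacent to that component. The graph $G(T,S)$ is obtained from $T$ by joining the two neighbors of each vertex of $S$. The graph $H(T,S)$ has vertex set $V(T)$, with two vertices adjacent when they lie in a common segment.
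\end{defn}

There are $c=|S|+1$ segments. They partition the edges of $T$, and any two share at most one vertex. If they have $m_1,\dots,m_c$ edges, then
\begin{equation}\label{eq:counts}
\sum_{i=1}^cm_i=n-1,\qquad e(G(T,S))=n-2+c,\qquad e(H(T,S))=\sum_{i=1}^c\binom{m_i+1}{2}.
\end{equation}
The next result is stated with the extra freedom needed in Section \ref{s:symp}.

\begin{prop}\label{p:construct}
Let $(T,S)$ be a marked tree of order $n$ and let $\mu_1,\dots,\mu_n>0$. There are real positive definite matrices $A$ and $B$ such that $\G(A)=G(T,S)$, $\G(B)=H(T,S)$, and $AB$ is similar to $D=\operatorname{Diag}(\mu_1,\dots,\mu_n)$. In particular, when $D=I$ we have $B=A^{-1}$.
\end{prop}

\begin{proof}
Choose a root in each component of $T-S$. Direct each edge of $T-S$ toward the root of its component, and direct each remaining edge of $T$ away from its end in $S$. Let $P_{ij}=1$ if there is an arc from $j$ to $i$, and $P_{ij}=0$ otherwise. Then $P$ is nilpotent. Put
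\[
L=I-P,\qquad A=LL\trans,\qquad B=(L^{-1})\trans DL^{-1}.
\]
Both $A$ and $B$ are positive definite, and $AB=LDL^{-1}$.

The support of a column of $L$ is a root, an edge of $T-S$, or a vertex of $S$ with its two neighbors. Two of these supports share at most one vertex. So no cancellation occurs off the diagonal of $LL\trans$, and $\G(A)=G(T,S)$.

The matrix $L^{-1}=I+P+P^2+\cdots$ is nonnegative, and its $(i,j)$-entry is positive exactly when $i$ is reachable from $j$. Thus $B_{jk}\ne0$ exactly when some vertex is reachable from both $j$ and $k$, or equivalently when some root is. The vertices from which a given root is reachable are those of its segment. Hence $\G(B)=H(T,S)$.
\end{proof}

\begin{thm}\label{t:region}
Let $n\ge2$ and $a,b\ge n-1$ be integers. There is an irreducible $n\times n$ positive definite matrix $M$ with $e(\G(M))\le a$ and $e(\G(M^{-1}))\le b$ if and only if
\begin{equation}\label{eq:region}
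b\ge f(n-1,\,a-n+2)\qquad\text{and}\qquad a\ge f(n-1,\,b-n+2).
\end{equation}
When \eqref{eq:region} holds, $M$ can be chosen real, with its graph and the graph of its inverse equal to $G(T,S)$ and $H(T,S)$, in some order, for a marked tree $(T,S)$.
\end{thm}

\begin{proof}
By \eqref{eq:fmax}, $f(m,c)$ is nonincreasing in $c$. So necessity follows from Theorem \ref{t:main} applied to $M$ and to $M^{-1}$.

For sufficiency, first let $1\le c\le(n+1)/2$. Write $n-1=m_1+\dots+m_c$ with parts differing by at most one. All parts are positive. If some part equals $1$, then exactly $2c-(n-1)\le2$ parts do, so we can order the parts with $m_2,\dots,m_{c-1}\ge2$. Divide a path $T$ of order $n$ into consecutive subpaths with $m_1,\dots,m_c$ edges, and let $S$ be the set of the $c-1$ division points. Then $(T,S)$ is a marked tree. By Proposition \ref{p:construct} and \eqref{eq:counts}, there is a matrix $M_c$ with
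\[
e(\G(M_c))=n-2+c\qquad\text{and}\qquad e(\G(M_c^{-1}))=f(n-1,c).
\]

Now assume \eqref{eq:region}. By symmetry, suppose $a\le b$. If $c=a-n+2$ is at most $(n+1)/2$, take $M=M_c$. Otherwise take $M=M_{c_0}$ with $c_0=\lfloor(n+1)/2\rfloor$. All of its parts equal $1$ or $2$, so
\[
f(n-1,c_0)=2(n-1)-c_0\le n-2+c_0\le a\le b. \qedhere
\]
\end{proof}

\begin{ex}
For $n=13$, the table compares the lower bound on $e(H)$ from Theorem \ref{t:GHSW} with the true minimum. The other minimal pairs $(e(G),e(H))$ are the reflections of those shown.
\[
\begin{array}{l|ccccccc}
e(G)&12&13&14&15&16&17&18\\\hline
\text{bound from Theorem \ref{t:GHSW}}&23&22&21&20&19&18&17\\
\text{minimum of }e(H)&78&42&30&24&21&18&17
\end{array}
\]
\end{ex}

\subsection{Characterization of equality}

A cut vertex in the graph of the inverse splits the problem into two smaller ones.

\begin{lem}\label{l:cut}
Let $M$ be an irreducible positive definite matrix with index set $V$, $G=\G(M)$, and $H=\G(M^{-1})$. Suppose $V=V_1\cup V_2$, $V_1\cap V_2=\{v\}$, $|V_1|,|V_2|\ge2$, and no edge of $H$ joins $V_1\setminus\{v\}$ to $V_2\setminus\{v\}$. Let $M_i=M[V_i]$, and let $d_i$ be the degree of $v$ in $G[V_i]$. Then:
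\begin{enumerate}[$(a)$]
\item $\G(M_i^{-1})=H[V_i]$, the matrix $M_i$ is irreducible, and $d_i\ge1$.
\item Vertices $x\in V_1\setminus\{v\}$ and $y\in V_2\setminus\{v\}$ are adjacent in $G$ if and only if both are adjacent to $v$ in $G$. In particular, $G$ contains a triangle.
\item $D_r(M)=D_r(M_1)+D_r(M_2)+\binom{r+1}{2}(d_1d_2-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q=M^{-1}$. The matrix $Q[V_i,V\setminus V_i]$ is zero outside row $v$. By \eqref{eq:schur}, $M_i^{-1}$ differs from $Q[V_i]$ only in the $(v,v)$-entry. Since $H[V_i]$ is connected, (a) follows.

The matrix $Q[V\setminus\{v\}]$ is block diagonal, and hence so is its inverse. By \eqref{eq:schur} with $M$ and $Q$ exchanged, the $(x,y)$-entry of that inverse is $m_{xy}-m_{xv}m_{vy}/m_{vv}$. This entry is zero, which proves (b).

By (b), $e(G)=e(G[V_1])+e(G[V_2])+d_1d_2$, so $\phi(G)=\phi(G[V_1])+\phi(G[V_2])+d_1d_2-1$. Also $e(H)=e(H[V_1])+e(H[V_2])$ and $|V|-1=(|V_1|-1)+(|V_2|-1)$. This gives (c).
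\end{proof}

\begin{lem}\label{l:C4}
If $M$ is positive definite and both $\G(M)$ and $\G(M^{-1})$ are $4$-cycles, then they are the same $4$-cycle.
\end{lem}

\begin{proof}
Suppose not. We may assume that $M$ has unit diagonal, that the non-edges of $\G(M)$ are $\{1,3\},\{2,4\}$, and that those of $\G(M^{-1})$ are $\{1,2\},\{3,4\}$. The principal submatrices of $M^{-1}$ on $\{1,2\}$ and $\{3,4\}$ are diagonal, so \eqref{eq:schur} with the two matrices exchanged gives
\[
m_{12}=-\frac{m_{14}m_{43}m_{32}}{1-|m_{34}|^2},\qquad m_{34}=-\frac{m_{32}m_{21}m_{14}}{1-|m_{12}|^2}.
\]
Multiplying the moduli yields $|m_{14}|^2|m_{23}|^2=(1-|m_{34}|^2)(1-|m_{12}|^2)$. But the principal minors of $M$ on $\{1,3,4\}$ and $\{1,2,3\}$ are positive, so $|m_{14}|^2<1-|m_{34}|^2$ and $|m_{23}|^2<1-|m_{12}|^2$. This is a contradiction.
\end{proof}

\begin{thm}\label{t:equality}
Let $M$ be an irreducible positive definite matrix of order $n\ge2$, $G=\G(M)$, $H=\G(M^{-1})$, and $r\ge1$. Equality holds in \eqref{eq:main} if and only if one of the following holds.
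\begin{enumerate}[$(a)$]
\item $G=G(T,S)$ and $H=H(T,S)$ for a marked tree in which every segment has $r$ or $r+1$ edges.
\item $r=1$ and $G=H$ is a $4$-cycle.
\end{enumerate}
Every pair listed is realized by a real matrix.
\end{thm}

\begin{proof}
Equality holds in (a) by \eqref{eq:counts} and \eqref{eq:binom}, and in (b) by counting. The pairs in (a) are realized by Proposition \ref{p:construct}. For (b), let $C$ be the adjacency matrix of a $4$-cycle with the sign of one edge reversed. Then $C^2=2I$, so $2I+C$ is positive definite with inverse $\frac12(2I-C)$.

For the converse, assume $D_r(M)=0$ and use induction on $n$.

\medskip\noindent{\bf Case 1.} $H$ has no cut vertex.

By \eqref{eq:split}, $\Delta_r(H)=0$ and $\phi(G)=s(H)$, so Theorem \ref{t:turan} applies. Suppose $H$ is $K_{r+1}$ or $K_{r+2}$. Any two vertices form a connected fort, so $s(H)=1$. Hence $G$ is a tree, and (a) holds with $T=G$ and $S=\emptyset$.

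Otherwise $r=1$ and $H$ is a cycle with $n\ge4$. Since $H$ has no triangle, Lemma \ref{l:cut}(b) applied to $M^{-1}$ shows that $G$ has no cut vertex. Moreover $D_1(M^{-1})=D_1(M)=0$, so $\Delta_1(G)=0$, and $G$ is also a cycle by Theorem \ref{t:turan}. Now $2n=e(G)+e(H)=3n-4$, so $n=4$. Lemma \ref{l:C4} gives (b).

\medskip\noindent{\bf Case 2.} $H$ has a cut vertex $v$.

Use the notation of Lemma \ref{l:cut}. Part (c) of that lemma and Theorem \ref{t:main} give $D_r(M_1)=D_r(M_2)=0$ and $d_1=d_2=1$. As $G[V_i]$ has a leaf, it is not a $4$-cycle. By induction, $G[V_i]=G(T_i,S_i)$ and $H[V_i]=H(T_i,S_i)$, where every segment of $(T_i,S_i)$ has $r$ or $r+1$ edges.

Because $v$ is a leaf of $G(T_i,S_i)$, it is a leaf of $T_i$, and neither $v$ nor its neighbor in $T_i$ lies in $S_i$. So $T=T_1\cup T_2$ and $S=S_1\cup S_2\cup\{v\}$ form a marked tree. Its segments are those of $(T_1,S_1)$ and $(T_2,S_2)$, so $H=H(T,S)$. By Lemma \ref{l:cut}(b), the only edge of $G$ outside $G[V_1]\cup G[V_2]$ joins the two neighbors of $v$. Hence $G=G(T,S)$.
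\end{proof}

\begin{cor}\label{c:8n}
An irreducible positive definite matrix $M$ of order $n\ge2$ satisfies $\#(M)+\#(M^{-1})=8n-8$ if and only if $\G(M)=\G(M^{-1})$ is a $4$-cycle or the vertices can be numbered so that the following holds. Both graphs contain the path $1,2,\dots,n$, and their remaining edges are the pairs $\{i-1,i+1\}$ with $1<i<n$. Those with $i$ odd belong to one graph and those with $i$ even belong to the other.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:equality} with $r=1$. In case (a), every segment has at most two edges, so $T$ has maximum degree at most two and is a path. Since $S$ is independent, each segment with both ends in $S$ has exactly two edges. Thus $S$ consists of all interior vertices of one parity. The edge $\{i-1,i+1\}$ lies in $G(T,S)$ when $i\in S$ and in $H(T,S)$ when $i\notin S$. Conversely, the pairs described have $3n-4$ edges in total.
\end{proof}

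\section{Sparse symplectic positive definite matrices}\label{s:symp}

In this section we apply the preceding results to the inverse symplectic eigenvalue problem. All matrices are real, and the terminology is that of \cite{GHSW}.

Let $\Omega=\mtx{O&I_p\\-I_p&O}$ and let $N$ be a $2p\times2p$ positive definite matrix. The eigenvalues of $\Omega N$ are $\pm\lambda_j\sqrt{-1}$ for $j=1,\dots,p$, where the positive numbers $\lambda_j$ are the \emph{symplectic eigenvalues} of $N$. The matrix is \emph{sympPD} if $N\trans\Omega N=\Omega$. This is equivalent to $N^{-1}=\Omega N\Omega\trans$, and to every $\lambda_j$ being $1$ \cite[Remark 2.3]{GHSW}.

A \emph{coupled graph} $G^\PP$ is a graph $G$ with a partition $\PP$ of its vertices into pairs. The coupled graph of $N$ is $\G(N)$ with $i$ paired with $i+p$. A coupled graph \emph{allows} $N$ if it is isomorphic to the coupled graph of $N$. It is \emph{symplectic spectrally arbitrary} if it allows matrices with every multiset of $p$ positive numbers as symplectic eigenvalues. If $N$ is sympPD, then $N^{-1}=\Omega N\Omega\trans$ shows that the involution $\tau$ exchanging $i$ and $i+p$ is an isomorphism from $\G(N)$ to $\G(N^{-1})$.

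The \emph{triangular path} $\tp_{2p}^\II$, for $p\ge2$, is the coupled graph of
\begin{equation}\label{eq:IB}
\mtx{I&B\\B&I+B^2}
\end{equation}
when $B$ is the adjacency matrix of a path of order $p$ with the diagonal entry at one end changed to $1$. It is connected, has a leaf, and has $3p-2$ edges. For every symmetric $B$, the coupled graph of \eqref{eq:IB} is symplectic spectrally arbitrary \cite[Proposition 4.3]{GHSW}, and so is every coupling of the $4$-cycle \cite[Example 5.3]{GHSW}.

\begin{thm}\label{t:symp}
Let $G^\PP$ be a connected coupled graph of order $2p\ge4$.
\begin{enumerate}[$(a)$]
\item If $G^\PP$ allows a sympPD matrix, then $e(G)\ge4p-2-\Zp(G)$.
\item If $e(G)\le3p-2$, then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $G^\PP$ allows a sympPD matrix;
\item $G^\PP$ is symplectic spectrally arbitrary;
\item $G^\PP$ is isomorphic to $\tp_{2p}^\II$, or $G$ is a $4$-cycle.
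\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is Theorem \ref{t:forcing}, since the graph of the inverse is isomorphic to $G$.

In (b), the results just quoted show that (iii) implies (ii), and clearly (ii) implies (i). Assume (i) and suppose $G$ is not a $4$-cycle. Let $N$ be a sympPD matrix with coupled graph $G^\PP$, and let $H=\G(N^{-1})$. Then $\#(N)+\#(N^{-1})\le8(2p)-8$, so equality holds and Corollary \ref{c:8n} applies. Rename the vertices as in that corollary, reversing the order if necessary. Then $G$ is the path $1,\dots,2p$ with the additional edges $\{2,4\},\{4,6\},\dots,\{2p-2,2p\}$, and $H$ is the same path with the additional edges $\{1,3\},\{3,5\},\dots,\{2p-3,2p-1\}$.

The reversal $\rho(i)=2p+1-i$ is an isomorphism from $G$ to $H$. The graph $G$ is a chain consisting of the pendent edge $\{1,2\}$ followed by $p-1$ triangles, so its only nontrivial automorphism is the transposition $\sigma$ of $2p-1$ and $2p$. Hence the coupling involution $\tau$ is $\rho$ or $\rho\sigma$. But $\rho\sigma$ sends $1$ to $2p$ and $2p$ to $2$, so it is not an involution. Therefore $\tau=\rho$, and $G^\PP$ is determined up to isomorphism by $p$. Since $\tp_{2p}^\II$ satisfies the same assumptions, it is isomorphic to $G^\PP$.
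\end{proof}

\begin{rem}
For $p\ge3$, every connected coupled graph of order $2p$ other than $\tp_{2p}^\II$ therefore needs at least $3p-1$ edges to allow a sympPD matrix. This is best possible. In \eqref{eq:IB}, let $B$ be the adjacency matrix of a path with the diagonal entry at one interior vertex changed to $1$. Then $B$ contributes $2p-1$ edges, which form a spanning tree. The supports of two rows of $B$ share at most one index, so $B^2$ contributes $\binom32+(p-3)\binom22=p$ edges.
\end{rem}

Part (a) of Theorem \ref{t:symp} contains the bound $3p-2$, because $\Delta_1(G)\ge0$ says that $\Zp(G)\le e(G)-2p+2$. It also excludes denser graphs.

\begin{ex}
Let $G$ be obtained from the ladder with $p$ rungs by adding one diagonal to each of $j$ squares, where $0\le j\le p-3$. The two vertices of an end rung form a PSD forcing set, and $e(G)=3p-2+j<4p-4$. By Theorem \ref{t:symp}(a), no coupling of $G$ allows a matrix with all symplectic eigenvalues equal.
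\end{ex}

The full trade-off appears when the coupling pairs two components with each other.

\begin{thm}
Let $p\ge2$ and $a,b\ge p-1$ be integers. Consider the coupled graphs with two components, each of order $p$, that have at most $a$ and at most $b$ edges respectively, and in which every pair of the coupling meets both components. The following are equivalent.
\begin{enumerate}[$(a)$]
\item One of these coupled graphs allows a sympPD matrix.
\item One of these coupled graphs is symplectic spectrally arbitrary.
\item $b\ge f(p-1,a-p+2)$ and $a\ge f(p-1,b-p+2)$.
\end{enumerate}
\end{thm}

\begin{proof}
The symplectic eigenvalues of $A\oplus B$ are the square roots of the eigenvalues of $AB$, since $(\Omega(A\oplus B))^2=-(BA\oplus AB)$. By \cite[Section 1.5]{GHSW}, the symplectic spectra allowed by a coupled graph do not depend on the labeling that represents it. So (a) gives a sympPD matrix $A\oplus B$ whose blocks have the two components as their graphs. Then $B=A^{-1}$, and (c) follows from Theorem \ref{t:region}.

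Assume (c), and take the marked tree $(T,S)$ supplied by Theorem \ref{t:region} with $n=p$. Form the disjoint union of $G(T,S)$ and $H(T,S)$, coupling the two copies of each vertex. Proposition \ref{p:construct} with $\mu_j=\lambda_j^2$ realizes any prescribed symplectic eigenvalues $\lambda_1,\dots,\lambda_p$. This proves (b), which clearly implies (a).
\end{proof}

\section{Concluding remarks}

The following extremal questions are now settled.
\begin{itemize}
\item The least number of nonzero entries in the inverse of an irreducible positive definite matrix with at most a given number of nonzero entries.
\item The pairs of graphs attaining each inequality \eqref{eq:main}, including the bound $8n-8$.
\item The sparsest connected coupled graphs that allow equal symplectic eigenvalues.
\end{itemize}

The proofs of Theorems \ref{t:forcing} and \ref{t:main} use positive definiteness only through the invertibility of principal submatrices. Both theorems therefore hold for symmetric matrices over any field whose principal minors are all nonzero. Symmetry cannot simply be dropped. If $C$ is the permutation matrix of a $p$-cycle with $p\ge2$, then
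\[
\mtx{I&C\\I&I+C}\qquad\text{and}\qquad\mtx{I+C&-C\\-I&I}
\]
are irreducible, mutually inverse matrices of order $n=2p$ with $5n<8n-8$ nonzero entries in total.

We leave two questions open. What is the corresponding trade-off for fully indecomposable invertible matrices? And for $q\ge2$, how few edges can a connected coupled graph have if it allows a matrix with only $q$ distinct symplectic eigenvalues?

\end{document}
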